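\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremprime}{Theorem \ref*{thm:main}$'$}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\Fq}{\mathbb{F}_q}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{A Short Proof of the Sharp Density Bound\\ for Finite Field Kakeya Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Chao proved that a subset of $\Fq^n$ with a line in each direction has at
least $(2-1/q)^{-(n-1)}q^n$ points. We give a short self-contained proof, in which
the sharp constant comes from a Cartesian product of horizontal slices.
\end{abstract}

\section{Introduction}

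\paragraph{Kakeya sets in finite fields.}
Write $\Fq$ for the field with $q$ elements. We call $K\subseteq\Fq^n$ a \emph{Kakeya set}
if each non-zero $b\in\Fq^n$ is the direction of some line $\{a+tb:t\in\Fq\}$ lying in~$K$.
Dvir \cite{dvir} used the polynomial method to show that such sets have density at
least $1/n!$. Saraf and Sudan \cite{ss} obtained a bound that is only exponentially
small in~$n$, and recorded examples of density $2^{-n+1}+O_n(1/q)$. Dvir, Kopparty, Saraf
and Sudan \cite{dkss} then came within a factor of two of these examples, by proving
that the density is at least $(2-1/q)^{-n}$. The last factor of two was removed by
Bukh and Chao~\cite{bc}.

\begin{theorem}[Bukh--Chao]\label{thm:main}
If $K\subseteq\Fq^n$ is a Kakeya set, then
\[
  \abs{K}\geq (2-1/q)^{-(n-1)}q^n.
\]
\end{theorem}

Their proof refines the polynomial argument of \cite{dkss} in two ways. It uses a space of
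polynomials in which one variable plays a special role, and, following an idea of
Zhang \cite{zhang}, it lets the vanishing conditions at a point depend on the lines
through that point. One then has to bound the number of independent conditions, which is done by
splitting them according to degree and computing the volume of a polytope.

\paragraph{Our result.}
We show that neither refinement is needed. From the horizontal slices of $K$ we build
a Kakeya set of much larger dimension, and the older bound of \cite{dkss}, applied to that set,
gives \autoref{thm:main} exactly. The deduction takes a few lines. We also prove the older
bound in full, so no result is quoted from the literature.

The tensor power trick has been used on this problem before. Dvir \cite{dvir} applied it to the
Cartesian powers of a Kakeya set. Closer to our argument, Green and Ruzsa \cite[Section~6]{gr}
combined it with the bound of \cite{dkss} to obtain an entropy inequality, which in our
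language controls the \emph{largest} slice. To control the \emph{average} slice we multiply
together all the vertical translates of~$K$. Symmetrizing by such a product is a familiar device
elsewhere, for instance in the study of matrix multiplication, but we have not seen it used for
Kakeya sets.

\paragraph{Paper organization.}
Section~\ref{sec:weak} proves the bound of \cite{dkss}, and Section~\ref{sec:main} amplifies it to
\autoref{thm:main}. Section~\ref{sec:lower}, which is not part of the proof, explains what the
amplification says about lower-order terms. Throughout, we put
\[
  c\eqdef \frac{q}{2-1/q},
\]
so that the inequality in \autoref{thm:main} reads $\abs{K}\geq qc^{n-1}$.

\section{Simple argument for a weaker bound}\label{sec:weak}

The results and ideas of this section are those of \cite{dkss}; only the arrangement differs.

\begin{theorem}[Dvir--Kopparty--Saraf--Sudan]\label{thm:weak}
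If $N\geq 1$ and $E\subseteq\Fq^N$ is a Kakeya set, then $\abs{E}\geq c^N$.
\end{theorem}

Let $y=(y_1,\dotsc,y_N)$ be a tuple of variables. For $i\in\mathbb{Z}_{\geq 0}^N$, write
$y^i\eqdef y_1^{i_1}\dotsb y_N^{i_N}$ and $\abs{i}\eqdef i_1+\dotsb+i_N$. A polynomial
$P\in\Fq[x_1,\dotsc,x_N]$ \emph{vanishes to order $m$} at $p\in\Fq^N$ if no monomial of degree
less than $m$ appears in $P(p+y)$.

\begin{lemma}\label{lem:degree}
A non-zero polynomial that vanishes to order $m$ at all points of a Kakeya set
$E\subseteq\Fq^N$ has degree at least $cm$.
\end{lemma}

\autoref{thm:weak} follows by counting dimensions. Vanishing to order $m$ at one point amounts to
$\binom{m+N-1}{N}$ homogeneous linear equations in the coefficients, and the polynomials of degree less
than $cm$ form a space of dimension $\binom{\lceil cm\rceil+N-1}{N}$. By the lemma, the equations
coming from the points of $E$ have no non-zero solution in this space. Hence
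\[
  \abs{E}\binom{m+N-1}{N}\geq\binom{\lceil cm\rceil+N-1}{N},
\]
and letting $m\to\infty$ gives $\abs{E}\geq c^N$.

To prove Lemma~\ref{lem:degree} we need the Schwartz--Zippel lemma with multiplicities, in the
following form.

\begin{lemma}\label{lem:sz}
For each non-zero $H\in\Fq[x_1,\dotsc,x_N]$ there is a point $b\in\Fq^N$ such that some
monomial $y^i$ with $\abs{i}\leq(\deg H)/q$ appears in $H(b+y)$.
\end{lemma}

\begin{proof}
We use induction on $N$, starting from the trivial case $N=0$. Primes denote tuples of length
$N-1$. Write $H=\sum_{j\leq e}H_j(x')x_N^j$ with $H_e\neq 0$. By induction, there are $b'$ and $i'$
such that $(y')^{i'}$ appears in $H_e(b'+y')$ and $\abs{i'}\leq(\deg H-e)/q$. The coefficient of
$(y')^{i'}$ in $H(b'+y',x_N)$ is then a polynomial $g(x_N)$ of degree exactly~$e$. So some
$b_N\in\Fq$ has multiplicity $i_N\leq e/q$, possibly zero, as a root of~$g$. Thus $y_N^{i_N}$
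appears in $g(b_N+y_N)$, and we may take $b=(b',b_N)$ and $i=(i',i_N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Let $P$ be the polynomial, $D$ its degree, and $H$ its homogeneous part of degree~$D$.
Apply Lemma~\ref{lem:sz} to $H$ to obtain $b$ and $i$, with $\abs{i}\leq D/q$. Pick $a$ such that
$a+sb\in E$ for all $s\in\Fq$; if $b=0$, any $a\in E$ will do. Let $f\in\Fq[t]$ be the coefficient of
$y^i$ in $P(a+tb+y)$. We compare the degree of $f$ with the number of its roots.

As a polynomial in $t$ and $y$, the expression $P(a+tb+y)$ equals $H(tb+y)$ plus terms of total
degree less than~$D$. By homogeneity, the coefficient of $y^i$ in $H(tb+y)$ has the form
$\lambda t^{D-\abs{i}}$, and setting $t=1$ shows that $\lambda\neq 0$. So $f$ is non-zero, of degree
$D-\abs{i}$.

For $s\in\Fq$, the polynomial $P$ vanishes to order $m$ at $a+sb$. Therefore every term of
$P\bigl((a+sb)+(ub+y)\bigr)$ has total degree at least $m$ in the variables $u$ and~$y$. Taking the
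coefficient of $y^i$, we see that every term of $f(s+u)$ has degree at least $m-\abs{i}$. In other
words, each of the $q$ elements of $\Fq$ has multiplicity at least $m-\abs{i}$ as a root of~$f$. Hence
$q(m-\abs{i})\leq D-\abs{i}$, and so
\[
  qm\leq D+(q-1)\abs{i}\leq(2-1/q)D.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}\label{sec:main}

\paragraph{Stronger result.}
The case $n=1$ is trivial, so let $n\geq 2$. The \emph{slice} of $K\subseteq\Fq^n$ at height
$t\in\Fq$ is
\[
  K_t\eqdef\{x\in\Fq^{n-1}:(x,t)\in K\}.
\]
As in \cite{bc}, only the directions $(b,1)$ with $b\in\Fq^{n-1}$ matter, and a set that has a line in
each of these directions is called \emph{almost Kakeya}. Equivalently, for each $b\in\Fq^{n-1}$ there is
$a(b)\in\Fq^{n-1}$ such that
\begin{equation}\label{eq:lines}
  a(b)+tb\in K_t\qquad\text{for all }t\in\Fq.
\end{equation}
Bukh and Chao proved their bound for all almost Kakeya sets. It is thus a bound on the arithmetic
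mean of the sizes of the slices. We obtain the same bound for the geometric mean.

\begin{theoremprime}
If $K\subseteq\Fq^n$ is almost Kakeya, then
\[
  \frac{\abs{K}}{q}\geq\Bigl(\prod_{t\in\Fq}\abs{K_t}\Bigr)^{1/q}\geq c^{n-1}.
\]
\end{theoremprime}

\paragraph{Proof outline.}
By \eqref{eq:lines}, the union of the slices is a Kakeya set in $\Fq^{n-1}$, so the largest slice has at
least $c^{n-1}/q$ points. We have to remove the factor $1/q$, and to pass from the largest slice to the mean.
Both are achieved by multiplying almost Kakeya sets slice by slice. Multiplying the $q$ vertical
translates of $K$ makes all slices equal in size, and taking a high power makes the factor $1/q$ negligible.

\paragraph{Proof of Theorem~\ref*{thm:main}$'$.}
The first inequality is the AM--GM inequality. For the second, fix $k\geq 1$ and let
\[
  E\eqdef\bigcup_{t\in\Fq}\ \prod_{s\in\Fq}(K_{s+t})^k\ \subseteq\ \Fq^{(n-1)qk},
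\]
where the products and powers are Cartesian. We view a vector of $\Fq^{(n-1)qk}$ as a list of blocks from
$\Fq^{n-1}$, indexed by the pairs $(s,j)$ with $s\in\Fq$ and $1\leq j\leq k$.

The set $E$ is Kakeya. Indeed, given a direction $(b_{s,j})$, put
$a_{s,j}\eqdef a(b_{s,j})+sb_{s,j}$. By \eqref{eq:lines},
\[
  a_{s,j}+tb_{s,j}=a(b_{s,j})+(s+t)b_{s,j}\in K_{s+t},
\]
so the point $(a_{s,j})+t(b_{s,j})$ lies in $E$ for every $t\in\Fq$.

Since $s\mapsto s+t$ permutes $\Fq$, each of the $q$ sets in the union has
$\prod_s\abs{K_s}^k$ elements. \autoref{thm:weak} now gives
\begin{equation}\label{eq:amplify}
  q\prod_{s\in\Fq}\abs{K_s}^k\geq\abs{E}\geq c^{(n-1)qk}.
\end{equation}
Taking $(qk)$-th roots and letting $k\to\infty$ proves the second inequality, and with it
\autoref{thm:main}.\qed

\section{Lower-order terms}\label{sec:lower}

For odd $q$, Dvir's construction in \cite{ss} gives almost Kakeya sets of size
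$q\bigl(\frac{q+1}{2}\bigr)^{n-1}$. This differs from $qc^{n-1}$ in the second-order term, and
Bukh and Chao raised the problem of closing that gap. Our proof ties the problem to the regime in which $q$ is
fixed and the dimension grows. Let $\kappa_q$ be the infimum of $\abs{E}^{1/N}$ over all $N\geq 1$ and all
Kakeya sets $E\subseteq\Fq^N$. \autoref{thm:weak} says that $\kappa_q\geq c$.

\begin{proposition}
The number $\kappa_q$ is the largest constant $\kappa$ such that $\abs{K}\geq q\kappa^{n-1}$ for all $n\geq 2$
and all almost Kakeya sets $K\subseteq\Fq^n$. Moreover, $\kappa_q\leq(q+1)/2$ if $q$ is odd, and
$\kappa_q\leq 2^{1/q}q/2$ if $q$ is even.
\end{proposition}

\begin{proof}
We may replace $c$ by $\kappa_q$ in \eqref{eq:amplify}, and hence in Theorem~\ref*{thm:main}$'$.
No larger constant works, because $E\times\Fq$ is almost Kakeya whenever $E$ is Kakeya.

For the upper bounds, apply this version of Theorem~\ref*{thm:main}$'$ to the standard planar example
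$K=\{(b^2+tb,t):b,t\in\Fq\}$. If $q$ is odd, completing the square shows that all slices have size
$(q+1)/2$. If $q$ is even, the map $b\mapsto b^2+tb$ is additive with kernel $\{0,t\}$. So one slice
has size $q$ and the others have size $q/2$, and the geometric mean is $2^{1/q}q/2$.
\end{proof}

For odd $q$, then, Dvir's almost Kakeya sets are the smallest possible in every dimension if and only if
$\kappa_q=(q+1)/2$. We do not know whether this equality holds. For even $q$, the proposition improves on the
upper bounds for $\kappa_q$ that follow from the constructions of Kyureghyan, M\"uller and Wang \cite{kmw},
namely $(q+\sqrt q)/2$ for square $q$ and $(5q+2\sqrt q+5)/8$ for non-square~$q$.

\end{document}
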